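\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Gluing open abelian varieties]{Why can open abelian varieties be glued?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\triangledown}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\word}{\mathfrak{W}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fiore and Kriz that open abelian
varieties form a stack of pseudo commutative monoids with cancellation. The
orderings, embeddings and identifications in the original definition amount
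to a single lattice with a unimodular bilinear form. Gluing is then one
symplectic reduction, whatever the number and position of the glued circles,
and no index computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove in a simple way that open abelian varieties
can be glued. These objects were introduced by Fiore and Kriz \cite{FK} to
serve as Jacobians of Segal's worldsheets \cite{Se}, that is, of Riemann
surfaces with parametrized boundary circles. An open abelian variety is a
real symplectic space $U$ which contains, with finite codimension, a space of
multivalued functions on finitely many circles. It carries a positive
polarization $W\subset U_\C$ and an integral structure. The main result of
\cite{FK}, Theorem~3.1 there, says that these objects have sum and gluing
operations obeying the same laws as disjoint union and sewing of worldsheets.
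In the language of \cite{HK,F,FHK}, they form a \emph{stack of pseudo
commutative monoids with cancellation} (SPCMC).

\medskip
Why should this hold when there is no surface to sew? Two things have to
survive gluing: the integral structure and the polarization. In \cite{FK},
the first is described through an ordering of the circles, and only up to a
certain identification. Gluing is therefore defined for a well chosen order,
in two cases according to whether the circles lie in the same component. It
must then be checked against the identification, and extended to several
pairs of circles by reordering. The polarization is treated by comparing a
count of relative dimensions with the change of genus in each case.

\medskip
Our observation is that the integral data have a complete invariant which
involves no order. It is a lattice $L\subset U$ of finite rank, with one
marked vector for each circle. The symplectic form is only half-integral on
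$L$, but a symmetric correction, with one term for each circle, makes it
integral and unimodular. To glue, we form $N^\perp/N$ for an isotropic
subspace $N$, and transport $L$ and $W$ by one rule: intersect with $N^\perp$
and project. The correction terms of two glued circles cancel, and this keeps
the lattice unimodular. The polarization makes $U$ a complex Hilbert space in
which $N^\perp/N$ is the orthogonal complement of a complex subspace, and
this replaces the dimension count.

\medskip
The second of these steps is a known one. It is the linear case of K\"ahler
reduction \cite{GS}. Posthuma \cite[\S1.4]{P}, whose work is the closest to
ours after \cite{FK}, uses it in infinite dimensions to sew moduli spaces of
flat torus bundles. See also \cite[\S3.4]{Sa} for the holomorphic dependence
of reduction on the polarization in finite dimensions, and \cite{KS} for
polarizations of Hilbert spaces. Replacing an antisymmetric form by an
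integral non-symmetric one is a device familiar from Seifert forms and from
loop groups of tori \cite{PS}. The formulas for the glued $U$ and $W$ are
those of \cite{FK}, and so is the idea of proving coherence by comparison
with the direct sum of the pieces. We use no result of these papers, however,
only textbook facts about lattices and Hilbert spaces.

\medskip
One convention needs comment. The boundary functions in \cite{FK} are
introduced as real-analytic, while the smoothness condition and the moduli
space there are formulated for Hilbert spaces. We work with the Hilbert
completions. We also show that completing loses no object, and that the
theorem holds with real-analytic functions if smoothness is understood in the
analytic sense too. With neither convention, the gluing formula can fail. The
applications in \cite{FK} to the Torelli map and to lattice field theories
are not treated here.

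\medskip
Section~\ref{sdef} recalls the definition of an open abelian variety and
extracts the lattice. Section~\ref{sglue} proves the theorem.
Section~\ref{san}, on which the proof does not depend, discusses
real-analytic boundary values.

\section{Open abelian varieties and their lattices}\label{sdef}

\begin{construction}\label{con}
Let $I=I^+\amalg I^-$ be a finite set of \emph{outbound} and \emph{inbound}
circles, and put $\epsilon_j=\pm1$ for $j\in I^\pm$. Let $C$ be a partition
of $I$ into nonempty blocks, the \emph{open connected components}. Denote by
$H_I$ the Hilbert space of tuples $h=(h_j)_{j\in I}$ of real functions on
$\R/2\pi\Z$ with mean zero and $\sum_n|n|\,|\hat h_j(n)|^2<\infty$. The
antisymmetric form
\[
S(h,h')=\sum_j\epsilon_j\int_0^{2\pi}h_j\dd h'_j
\]
identifies $H_I$ with its dual. Let $H_I^+\subset(H_I)_\C$ be the closed span
of the modes $e^{in\theta}$ on the circles $j$ with $\epsilon_jn>0$, and let
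$H_I^-$ be its conjugate. We give $H_I^\pm$ the Hilbert norm with square
$\pm2iS(h,\bar h)$.

The free abelian groups
\begin{align*}
P&=\Z^I/\{\text{vectors constant on each block}\},\\
D&=\{m\in\Z^I\mid m\text{ has sum zero on each block}\}
\end{align*}
are dual under the dot product. Put $V=H_I\oplus P_\R\oplus D_\R$. We view
$(h,c,m)\in V$ as the tuple of multivalued functions
\[
f_j(\theta)=h_j(\theta)+c_j+\Delta_j\theta/2\pi,\qquad
\Delta_j=\epsilon_jm_j,
\]
taken modulo one constant for each block. Let $<$ be a linear order on each
block, elements of different blocks being incomparable. The form on $V$
defined in \cite{FK} is
\begin{align*}
S_<(f,f')={}&\sum_j\epsilon_j\Bigl(\int_0^{2\pi}f_j\dd f'_j
-\Delta_jf'_j(0)-\tfrac12\Delta_j\Delta'_j\Bigr)\\
&-\tfrac12\sum_{j<k}(m_jm'_k-m'_jm_k).
\end{align*}
For analytic $h,h'$, integration by parts turns the large bracket into
$\int h_j\dd h'_j+c_j\Delta'_j-c'_j\Delta_j$. Since $m$ has sum zero on each
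block, $\sum_{j<k}(m_jm'_k+m'_jm_k)=-m\cdot m'$. Hence
\begin{equation}\label{eS}
S_<(f,f')=S(h,h')+c\cdot m'-c'\cdot m-\sum_{j<k}m_jm'_k-\tfrac12\,m\cdot m',
\end{equation}
which makes sense on all of $V$.
\end{construction}

\begin{remark}\label{rstand}
The \emph{standard transformation} from $<$ to another order $\prec$
subtracts $m_j$ from $c_k$ for every pair with $j<k$ and $k\prec j$. Such a
pair changes $c\cdot m'-c'\cdot m$ by $m'_jm_k-m_jm'_k$, and changes the
next term of \eqref{eS} by the opposite amount. So the transformation carries
$S_<$ to $S_\prec$. It fixes $H_I\oplus P_\R$ pointwise and maps $P\oplus D$
onto itself.
\end{remark}

We can now state Definitions 2.5 and 2.6 of \cite{FK}. The groups called
$V_\Z^\perp$, $V_{const,\Z}$ and $V_{deg,\Z}$ there are our $\Lambda$, $P$
and $H_I\oplus P_\R\oplus D$. The symbol $\perp$ always refers to $S$.

\begin{definition}\label{doav}
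Let $U$ be a real vector space with a nondegenerate antisymmetric form $S$.
A \emph{frame} of $U$ consists of an order $<$, an embedding $\iota:V\to U$
carrying $S_<$ to $S$ such that $U=\iota V\oplus(\iota V)^\perp$ with
$(\iota V)^\perp$ finite-dimensional, and a full lattice
$\Lambda\subset(\iota V)^\perp$ on which $S$ is hyperbolic. Frames related by
a standard transformation are identified. Two frames with the same order are
identified if
\begin{equation}\label{eid}
\Lambda_1\subseteq\Lambda_2\oplus\iota_2P,\qquad
(\iota_1-\iota_2)(H_I\oplus P_\R\oplus D)\subseteq\Lambda_2\oplus\iota_2P.
\end{equation}

A \emph{polarization} is a complex isotropic subspace $W\subset U_\C$ such
that $U_\C=W\oplus\overline W$ and $\|w\|_W^2:=2iS(w,\bar w)$ is positive for
$0\ne w\in W$. The splitting $U=\iota H_I\oplus(\iota H_I)^\perp$ gives $U$ a
Hilbert topology, and gives projections $p^\pm:W\to H_I^\pm$. We call $W$
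\emph{smooth} if $p^+$ is Fredholm and the singular values of $p^-$ decay
exponentially.

An \emph{open abelian variety} consists of $(I,C,U,S)$, a class of frames and
a smooth polarization. An \emph{isomorphism} is a bijection of the sets $I$
preserving signs and blocks, together with a linear isomorphism of the spaces
$U$ preserving $S$, $W$ and the class of frames.
\end{definition}

The next notion will take the place of frames.

\begin{definition}\label{dlat}
A \emph{marked lattice} of type $(I,C)$ is a free abelian group $L$ of finite
rank, with an antisymmetric form $S$ on $L_\R$ and vectors $e_j\in L$,
$j\in I$. Writing $\deg_jx=S(e_j,x)$ and $\deg=(\deg_j)_{j\in I}$, we require:
\begin{enumerate}
\item[(L1)] $\deg e_k=0$ for all $k$;
\item[(L2)] $\deg(L)=D$;
\item[(L3)] the bilinear form
\begin{equation}\label{eB}
B(x,y)=S(x,y)+\tfrac12\sum_j\epsilon_j\deg_jx\,\deg_jy
\end{equation}
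is integral on $L$ and unimodular, i.e.\ of determinant $\pm1$.
\end{enumerate}
\end{definition}

Note that $B(x,y)=S(x,y)$ whenever $\deg x=0$ or $\deg y=0$. A vector in the
radical of $S$ has degree zero, so (L3) forces $S$ to be nondegenerate. Note
also that $\deg(L)$ determines $C$.

\begin{proposition}\label{plat}
Giving a class of frames of $U$ is the same as giving a form-preserving
embedding $H_I\subset U$ and a marked lattice $L\subset U$ of type $(I,C)$
such that $U=H_I\oplus L_\R$ is an $S$-orthogonal sum.
\end{proposition}

\begin{proof}
Mark $P\oplus D$ by the classes $1_j\in P$ of the basis vectors of $\Z^I$. By
\eqref{eS}, we have $\deg(c,m)=m$ and
\begin{equation}\label{ebeta}
B\bigl((c,m),(c',m')\bigr)=c\cdot m'-c'\cdot m+\beta(m,m'),
\end{equation}
where $\beta(m,m')=-\sum_{j<k}m_jm'_k-\sum_{j\in I^-}m_jm'_j$. This form is
integral, and it is unimodular because $P$ and $D$ are dual. A frame
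therefore yields data as in the statement, namely
\begin{equation}\label{einv}
\iota|_{H_I},\qquad L=\iota(P\oplus D)\oplus\Lambda,\qquad e_j=\iota(1_j).
\end{equation}

\emph{Two frames are identified exactly when the data \eqref{einv} agree.}
Standard transformations do not change these data (Remark~\ref{rstand}), so
let the orders be equal. If \eqref{eid} holds, then $\iota_1-\iota_2$ maps
the vector space $H_I\oplus P_\R$ into a discrete group, and so vanishes on
it. Thus $\iota|_{H_I}$, the $e_j$ and the form $B$ are the same for both
frames. By \eqref{eid}, $L_1\subseteq L_2$. Both are unimodular full lattices
in $(\iota H_I)^\perp$, so they are equal. Conversely, if the data agree,
then $\iota_1=\iota_2$ on $H_I\oplus P_\R$, while $\Lambda_1$ and
$(\iota_1-\iota_2)D$ lie in the kernel of $\deg$ on $L$. This kernel is
$\Lambda_2\oplus\iota_2P$, which gives \eqref{eid}.

\emph{Every marked lattice comes from a frame.}
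Put $e(c)=\sum c_je_j$. Then $S(e(c),x)=c\cdot\deg x$, so $e$ is well defined
on $P$ by (L2) and nondegeneracy. Fix an order and a section $s:D\to L$ of
$\deg$. The integral forms $\beta(m,m')$ and $B(sm,sm')$ have the same
symmetric part $\frac12\sum\epsilon_jm_jm'_j$, so their difference is
antisymmetric. Its upper triangular half, in a basis of $D$, defines a
homomorphism $t:D\to\operatorname{Hom}(D,\Z)=P$ with
\[
\beta(m,m')-B(sm,sm')=tm\cdot m'-tm'\cdot m.
\]
Set $\iota(c,m)=e(c+tm)+sm$. This map preserves $\deg$, and by \eqref{ebeta}
it preserves $B$, hence also $S$. Since $P\oplus D$ is unimodular, $\iota$ is
injective and $L=\iota(P\oplus D)\oplus\Lambda$, where
\[
\Lambda=\{x\in L\mid B(\iota(P\oplus D),x)=0\}.
\]
On $\Lambda$ we have $\deg_j=B(e_j,\cdot)=0$. So $B=S$ as soon as one
argument is in $\Lambda$, and the splitting is orthogonal for both forms.
Thus $S$ is a unimodular alternating form on $\Lambda$, and is therefore
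hyperbolic. Extending $\iota$ by the given embedding of $H_I$, we get the
required frame.
\end{proof}

From now on, an open abelian variety is a space $U=H_I\oplus L_\R$ with a
smooth polarization $W$. Since \eqref{einv} is natural, isomorphisms are the
maps which relabel the circles in $H_I$ and preserve $S$, $L$, the marked
vectors and $W$.

\section{Gluing and the SPCMC axioms}\label{sglue}

\begin{theorem}[Fiore--Kriz]\label{tmain}
Open abelian varieties form an SPCMC, in which the sum is the direct sum and
cancellation is the gluing of Construction~\ref{cglue}.
\end{theorem}

Let us first recall what is required (see \cite{FHK} and \cite[\S3]{FK}).
Write $X_{a,b}$ for the groupoid of open abelian varieties with $I^-=a$ and
$I^+=b$. We need a unit $0\in X_{\emptyset,\emptyset}$ and functors
\[
+:X_{a,b}\times X_{c,d}\to X_{a\amalg c,\,b\amalg d},\qquad
\gl:X_{a\amalg c,\,b\amalg c}\to X_{a,b},
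\]
compatible with bijections of the index sets. Six laws must hold up to
natural isomorphism. The sum is commutative, associative and unital;
cancelling $\emptyset$ does nothing; cancelling two sets in turn amounts to
cancelling their union; and $(x+y)^\gl\cong x^\gl+y$ if the cancelled circles
belong to $x$. These isomorphisms must be \emph{coherent}: two chains of laws
which lead from one word in the operations to another give the same
isomorphism. Here each variable for a variety occurs once in the word, and
each variable for an index set occurs at most once among the inbound and once
among the outbound sets of these varieties. Finally, the same structure must
exist for families over finite-dimensional complex manifolds, with finite
coverings as index sets. It must be compatible with pullback and satisfy
descent for open covers \cite{HK,F}.

The sum is the direct sum of all the data, and the unit is $U=0$. We now
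define gluing, show in two lemmas that it produces an open abelian variety,
and then treat coherence and families.

\begin{construction}\label{cglue}
Let $G\subset I^-\times I^+$ be a set of disjoint pairs, and let $I^\gl$ be
the set of unpaired circles. Let $\sim$ be the equivalence relation on $I$
generated by the blocks of $C$ and the pairs in $G$. Its restriction to
$I^\gl$ defines the partition $C^\gl$.

Let $M\subset L_\R$ be the real span of the $e_j+e_k$ with $(j,k)\in G$, and
put
\[
N=\{h\in H_I\mid h_j=h_k\text{ for }(j,k)\in G,\
h_l=0\text{ for }l\in I^\gl\}\oplus M.
\]
This subspace is closed. It is isotropic by (L1) and because paired circles
have opposite signs. Its annihilator is
\[
N^\perp=\{h\in H_I\mid h_j=h_k\text{ for }(j,k)\in G\}\oplus M^\perp,
\]
where $M^\perp\subset L_\R$ is cut out by the equations $\deg_j+\deg_k=0$,
$(j,k)\in G$. We set
\[
U^\gl=N^\perp/N=H_{I^\gl}\oplus M^\perp/M,
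\]
with the form induced by $S$. Writing $\pi$ for the quotient map, we define
\begin{equation}\label{eglue}
L^\gl=\pi(L\cap N^\perp),\qquad e^\gl_l=\pi(e_l),\qquad
W^\gl=\pi(W\cap N^\perp_\C).
\end{equation}
No choice has been made, so this is functorial for isomorphisms.
\end{construction}

\begin{lemma}\label{lL}
$L^\gl$ is a marked lattice of type $(I^\gl,C^\gl)$, and
$L^\gl_\R=M^\perp/M$.
\end{lemma}

\begin{proof}
The subspaces $M$ and $M^\perp$ are rational, so
$L^\gl=(L\cap M^\perp)/(L\cap M)$ is a full lattice in $M^\perp/M$. For
$x\in M^\perp$ and $l\in I^\gl$ we have $\deg_l\pi x=\deg_lx$, which gives
(L1).

For $x,y\in M^\perp$, the two terms of \eqref{eB} belonging to a glued pair
cancel. Hence $B^\gl(\pi x,\pi y)=B(x,y)$, and $B^\gl$ is integral. A
homomorphism $L^\gl\to\Z$ pulls back to the direct summand $L\cap M^\perp$ of
$L$. It extends to $L$, and so is given by $B(x,\cdot)$ for some $x\in L$.
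This functional vanishes on $M$, where it equals $S(x,\cdot)$, so
$x\in M^\perp$. Thus $B^\gl$ maps $L^\gl$ onto its dual, which proves (L3).

For (L2), let $D^\gl\subset\Z^{I^\gl}$ be the group attached to $C^\gl$. The
elements of $\deg(L^\gl)$ are the restrictions to $I^\gl$ of those $m\in D$
with $m_j+m_k=0$ for all $(j,k)\in G$. Summing over a class of $\sim$ shows
that they lie in $D^\gl$. Conversely, extend an element of $D^\gl$ by zero to
$I$. It is a sum of differences $\delta_l-\delta_{l'}$ of basis vectors with
$l\sim l'$. By the definition of $\sim$, it can be written as $m+m'$, where
$m\in D$ and $m'$ is an integral combination of the $\delta_j-\delta_k$ with
$(j,k)\in G$. This $m$ satisfies the equations $m_j+m_k=0$ and has the
required restriction.
\end{proof}

\begin{lemma}\label{lW}
$W^\gl$ is a smooth polarization of $U^\gl$, and $\pi$ maps
$W\cap N^\perp_\C$ isometrically onto it.
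\end{lemma}

\begin{proof}
By positivity, $W$ is its own annihilator, so it is closed. The real operator
$J$ equal to $i$ on $W$ and to $-i$ on $\overline W$ is therefore bounded,
and $g(x,y)=S(Jx,y)$ is a continuous $J$-invariant inner product on $U$. Like
$S$, it identifies $U$ with its dual. So it is given by a positive invertible
operator, and defines the topology of $U$.

The $g$-orthogonal complement of $JN$ is $N^\perp$. If $Q$ is the
$g$-orthogonal complement of $N$ in $N^\perp$, we have $g$-orthogonal sums
\begin{equation}\label{esplit}
U=JN\oplus N\oplus Q,\qquad N^\perp=N\oplus Q.
\end{equation}
As $JN\oplus N$ is $J$-invariant, so is $Q$. An eigenvector of $J$ which is
$g$-orthogonal to $JN$ is also $g$-orthogonal to $N$. Hence
$W\cap N^\perp_\C$ is the $i$-eigenspace of $J$ on $Q_\C$, which is a
polarization of $Q$. Since $\pi:Q\to U^\gl$ is an isomorphism preserving $S$,
only smoothness is left to prove.

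Under the isometry just found, the projection $W^\gl\to H^-_{I^\gl}$ is a
restriction of $p^-$ followed by the orthogonal projection
$H_I^-\to H_{I^\gl}^-$. So its $n$th singular value is at most that of $p^-$.
Next, the projection
\[
W^\gl\oplus\overline{W^\gl}=U^\gl_\C\longrightarrow
H^+_{I^\gl}\oplus H^-_{I^\gl}
\]
is onto with finite-dimensional kernel. Its off-diagonal blocks are the
operator just estimated and its conjugate, so they are compact. Its diagonal
blocks are therefore Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By the two lemmas, the operations are well defined.

\emph{Coherence.} Write $N_G$ for the subspace $N$ attached to $G$. Suppose
that $G=G_1\amalg G_2$ and that we glue $G_1$ first. The second gluing then
uses the subspace $N_G/N_{G_1}$, whose annihilator is $N_G^\perp/N_{G_1}$. So
it produces
\[
(N_G^\perp/N_{G_1})/(N_G/N_{G_1})=N_G^\perp/N_G,
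\]
and applying \eqref{eglue} twice gives the images of $L\cap N_G^\perp$, $e_l$
and $W\cap(N_G^\perp)_\C$. This is the result of gluing $G$ at once. The
construction also commutes with direct sums, and it does nothing if
$G=\emptyset$.

By induction, the value of a word $\word$ on varieties $U_1,\dots,U_n$ is the
subquotient $N_G^\perp/N_G$ of $U_1\oplus\dots\oplus U_n$ with the structure
\eqref{eglue}, where $G$ is the set of all pairs glued in $\word$. The
identification sends the iterated class of a vector of $N_G^\perp$ to its
class. None of the six laws changes $G$. To each law we assign the natural
isomorphism induced by the identity of $U_1\oplus\dots\oplus U_n$. Sums,
gluings, inverses and composites of maps induced by the identity are again
induced by the identity. So any two chains of laws between the same words
give the same isomorphism.

\emph{Families.} The moduli stack of \cite{FK} is the quotient of the space
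of smooth polarizations by the discrete group of changes of frame. Thus a
family over a complex manifold $T$ is a local system of data $(I,C,L,S,e_j)$,
together with a holomorphic subbundle $(W_t)$ of the flat bundle
$(H_I\oplus L_\R)_\C$ whose fibers are smooth polarizations. Holomorphic
means that near any point $0\in T$, in a flat trivialization,
$W_t=\phi_t(W_0)$ for a holomorphic family of bounded operators
$\phi_t:W_0\to U_\C$ with $\phi_0$ the inclusion.

Local systems, holomorphic subbundles and their isomorphisms pull back, and
they patch over open covers. So families form a stack. Our operations and
coherence isomorphisms are defined fiberwise, and hence commute with pullback
and patching. Sums of holomorphic families are holomorphic, and it remains to
see that $W_t^\gl$ is holomorphic.

In a flat trivialization, $N$ and $\pi$ are constant. Take $J$ and
\eqref{esplit} at $t=0$, and let $q:U_\C\to(JN)_\C$ be the projection with
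kernel $N_\C^\perp$. The formula $Ry=y-iJy$ defines a map $R:(JN)_\C\to W_0$
with $qR=1$. So $W_0=K\oplus\operatorname{Im}R$, where $K=W_0\cap N_\C^\perp$,
and $q\phi_tR$ is invertible for $t$ near $0$. For $w\in K$, the vector
$\phi_t(w+Ry)$ lies in $N_\C^\perp$ exactly when
$y=-(q\phi_tR)^{-1}q\phi_tw$. Hence $W_t^\gl$ is the image of $K$ under
\[
\pi\phi_t\bigl(1-R(q\phi_tR)^{-1}q\phi_t\bigr).
\]
This operator is holomorphic in $t$, and at $t=0$ it is the isomorphism
$K\to W_0^\gl$ of Lemma~\ref{lW}.
\end{proof}

Since gluing does not increase singular values, the proof is unchanged if one
asks their exponential decay to be locally uniform in families.

\begin{remark}
Our gluing is that of \cite[\S3]{FK}. Indeed, $N^\perp$ consists of the
vectors whose values on paired circles agree up to a constant, and $N$
consists of the single-valued functions placed on both circles of a pair. So
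$U^\gl$ and $W^\gl$ are the spaces used there. (The diagonal functions
divided out in \cite{FK} have to be taken single-valued, so that they
annihilate $N^\perp$.) The glued frame of \cite{FK} is induced by $\iota$ on
single-valued functions, and its lattice \eqref{einv} is generated by images
of vectors of $L\cap N^\perp$. Being unimodular, that lattice is all of
$L^\gl$. By Proposition~\ref{plat}, the classes of frames agree.
\end{remark}

\section{Real-analytic boundary values}\label{san}

For a subspace $Y$ of $U$ or $U_\C$, let $Y^\omega$ consist of the vectors of
$Y$ whose component in $(H_I)_\C$ is real-analytic.

\begin{remark}
Passing from $U^\omega$ to $U$ loses no object. Suppose we are given a
polarization $W$ of $U^\omega$ for which $p^-$ is bounded in the norm
$\|\cdot\|_W$, and define $J$ and $g$ on $U^\omega$ as above. By the
Cauchy--Schwarz inequality for $g$, the component $w_L\in L_\C$ of $w\in W$
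is $O(\|w\|_W)$. So is $p^+w$, because
\[
\|p^+w\|^2=\|w\|_W^2+\|p^-w\|^2-2iS(w_L,\bar w_L).
\]
Hence $\|x\|=O(\|x\|_g)$ on $U^\omega$, and then
$\|x\|_g^2=S(Jx,x)=O(\|x\|_g\|x\|)$. The two norms are thus equivalent, and
$J$ extends to $U$. The closure of $W$ is a polarization of $U$ with the same
singular values. If these decay exponentially, it is smooth, by the last step
in the proof of Lemma~\ref{lW}.
\end{remark}

Call an open abelian variety \emph{analytic} if $p^-(W)$ consists of
real-analytic functions. For these varieties the completion can be forgotten.

\begin{proposition}
Analytic open abelian varieties form a sub-SPCMC. They satisfy
\[
U^\omega_\C=W^\omega\oplus\overline{W^\omega},\qquad
(W^\gl)^\omega=\pi(W^\omega\cap N_\C^\perp).
\]
\end{proposition}

\begin{proof}
Sums of analytic varieties are analytic. So are gluings, since the new $p^-$
is obtained by restricting the old one and forgetting some circles.

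A function on the circle is analytic if and only if its positive and negative
frequency parts are. Let $w,w'\in W$ and suppose that $w+\overline{w'}$ is
analytic. Then so is its $H_I^+$-component $p^+w+\overline{p^-w'}$. Hence
$p^+w$, $w$ and $w'$ are analytic, which gives the first formula.

If $w\in W\cap N_\C^\perp$ and $(j,k)\in G$, then $w$ has equal components
$h_j=h_k$. The positive frequency part of this function is the $j$th
component of $p^-w$, and its negative frequency part is the $k$th. So $w$ is
analytic on the glued circles, which gives the second formula.
\end{proof}

Decay of the singular values alone does not allow gluing within real-analytic
functions, as the following example shows.

\begin{example}
Take one inbound and one outbound circle in separate blocks, and let $L=\Z^2$
be hyperbolic, with both marked vectors zero. Choose $a_0\in L_\C$ with
$2iS(a_0,\bar a_0)=1$. Let $u_n$ be $\exp(2^ni\theta)$, scaled to norm one.
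Let $a_n$ be $u_n$ on the outbound circle for $n\ge1$, and let $b_n$ be
$\bar u_{n+1}$ on the inbound circle for $n\ge0$. Let $W$ be the closed span
of the vectors
\[
a_n+2^{-n-1}\bar b_n,\qquad b_n+2^{-n-1}\bar a_n\qquad(n\ge0)
\]
and of the remaining Fourier modes in $H_I^+$. This is a polarization. It is
smooth, since the nonzero singular values of $p^-$ are the numbers
$(4^{n+1}-1)^{-1/2}$, each occurring at most twice. Apart from a
finite-dimensional block, $J$ changes frequencies by a factor of at most two
in absolute value, with bounded coefficients. It therefore preserves
analyticity, and $U_\C^\omega=W^\omega\oplus\overline{W^\omega}$.

Now glue the two circles. Then $U^\gl=\R^2$, so $W\cap N_\C^\perp$ is a line
by Lemma~\ref{lW}. It is spanned by
\[
\sum_{n\ge0}2^{-n(n+1)/2}\,(a_n+2^{-n-1}\bar b_n),
\]
whose value on either circle is $\sum_{n\ge1}2^{-n(n+1)/2}u_n$. The
coefficients of this series do not decay exponentially in the frequency
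$2^n$, so it is not analytic. Thus $W^\omega\cap N^\perp_\C=0$, and the
uncompleted gluing formula yields no polarization of $U^\gl$.
\end{example}

\end{document}
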